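\documentclass[a4paper,reqno,11pt]{article}

\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\J{\mathrm{J}}
\def\d{\mathrm d}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\pa{\partial}
\def\pb{\bar\partial}
\def\s{\sigma}
\def\tr{\mathrm{tr}\,}
\def\wh{\widehat}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Roman{theoremintro}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the cylindrical Toda equation for the finite-temperature discrete Bessel point process}
\author{Claude}
\date{Autonomous unpublished manuscript}
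\maketitle

\begin{abstract}
Cafasso and Ruzza proved, by means of a discrete Riemann--Hilbert problem, that the law of the rightmost particle of the finite-temperature discrete Bessel process solves the cylindrical Toda equation.
We give a proof of about one page, under the same hypotheses, which uses only the generating function of the Bessel functions and the basic rules for Fredholm determinants.
The Poissonization parameter is read as the modulus of a complex variable~$z$, and the determinant is written in terms of an orthogonal projection whose derivatives in~$z$ and~$\bar z$ have rank one.
The same formulas give the other two theorems of Cafasso and Ruzza, on the initial conditions and on the discrete integro-differential Painlev\'e~II equation.
\end{abstract}

\section{Introduction and results}

\subsection{The largest particle distribution and the cylindrical Toda equation}

Let $\Z':=\Z+\tfrac12$, let $L\geq0$, and let $\s:\Z'\to[0,1]$ satisfy $\sum_{l<0}\s(l)<\infty$.
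The object of this note is the Fredholm determinant
\be
\label{eq:Q}
Q_\s(L,s):=\det\bigl(\delta_{a,b}-K_\s(a,b)\bigr)_{a,b\in\Z',\ a,b>s},\qquad
K_\s(a,b):=\sum_{l\in\Z'}\s(l)\,\J_{a+l}(2L)\,\J_{b+l}(2L),
\ee
where $s\in\Z'$ and the $\J_k$ are the Bessel functions of the first kind.
That the determinant exists is part of Lemma~\ref{lemma:tau} below.

The determinantal point process with kernel~$K_\s$ is called the {\it finite-temperature discrete Bessel process}, and $Q_\s(L,s)$ is the probability that it has no particle to the right of~$s$.
The choice $\s(l)=\mathbf 1_{l>0}$ corresponds to the Poissonized Plancherel measure~\cite{BOO,Johansson}, and the choice $\s(l)=(1+u^l)^{-1}$, with $0<u<1$, to its cylindric version~\cite{BorodinPeriodic,BB}.
We shall not need these interpretations.
Our main purpose is to give a simple proof of the following result.

\begin{framed}
\begin{theoremintro}[Cafasso--Ruzza \cite{CR}]
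\label{thm:1}
Let $L>0$ and $s\in\Z'$. If $Q_\s(L,s)>0$, then
\be
\label{eq:thm1}
\left(\frac{\pa^2}{\pa L^2}+\frac1L\frac{\pa}{\pa L}\right)\log Q_\s(L,s)+4=4\,\frac{Q_\s(L,s+1)\,Q_\s(L,s-1)}{Q_\s(L,s)^2}.
\ee
\end{theoremintro}
\end{framed}

The idea is as follows.
The differential operator in~\eqref{eq:thm1} is the radial part of the Laplacian $4\pa_z\pa_{\bar z}$, where $L=|z|$.
We write $Q_\s(|z|,s)=\det(1-\Pi_s(z)\s)$, where $\Pi_s(z)$ is a unitary conjugate of the projection onto a half-line.
The four variations $\pa_z\Pi_s$, $\pa_{\bar z}\Pi_s$, and $\Pi_{s\pm1}-\Pi_s$ have rank one and are built from the same two vectors.
Equation~\eqref{eq:thm1} is then one application of the Leibniz rule.

\medskip

Let us compare this with earlier work.
The proof in~\cite{CR} goes through Borodin's Riemann--Hilbert theory of discrete integrable operators~\cite{BorodinGap}, two variational formulas obtained by residue calculus, a dressing by Hankel functions, and a Lax pair.
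Lazag~\cite{Lazag}, extending a result of Okounkov~\cite{Okounkov}, obtained the whole 2D Toda hierarchy for multiplicative statistics of Schur measures, using the infinite wedge space and the boson--fermion correspondence.
Both methods give more than~\eqref{eq:thm1}; the first one, for instance, underlies the large~$L$ analysis in~\cite{CMR}.

Verifying Toda equations by differentiating a resolvent is an old technique; see Bauhardt and P\"oppe~\cite{BP} and Widom~\cite{Widom}.
Widom also obtains cylindrical solutions from two-dimensional ones by symmetry, as we do.
The closest result of this kind is an abstract theorem of Matetski, Quastel, and Remenik~\cite[Theorem~3.1]{MQR} on matrix kernels obeying linear differential-difference relations.
In the scalar case it gives an equation for the ratio of consecutive determinants, which corresponds to the first difference in~$s$ of~\eqref{eq:thm1}.
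Rodriguez~\cite{Rodriguez} derives other bilinear equations from rank-one variations of a kernel, by computations of the same type as that of Section~\ref{sec:thm1}, and Dai and Sheng~\cite{DS} treat the 2D Toda equation for kernels on a continuous half-line.
The exchange of the roles of $a$ and~$l$ in~\eqref{eq:Q}, and the fact that a unit step in~$s$ is a rank-one perturbation, already appear in~\cite{CR}.

What we add is the choice of the family~$\Pi_s(z)$.
With this choice a single commutator, \eqref{eq:dPi} below, takes care of both the analysis and the algebra.
It shows that the determinant exists and is smooth, with no estimate on Bessel functions.
It also gives~\eqref{eq:thm1} directly at the given~$s$, with no summation in~$s$, no boundary condition, and no assumption on $Q_\s(L,s-1)$.

\medskip

Since $z=0$ is an ordinary point of the plane, the initial conditions follow at once.

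\begin{framed}
\begin{theoremintro}[Cafasso--Ruzza \cite{CR}]
\label{thm:2}
Let $s\in\Z'$ and suppose that $Q^0_\s(s):=\prod_{i\geq1}\bigl(1-\s(-s-i)\bigr)$ is positive.
Then $Q_\s(L,s)>0$ for all sufficiently small $L\geq0$, and
\be
\label{eq:thm2}
\log Q_\s(L,s)=\log Q_\s^0(s)-\frac{\s(-s)-\s(-s-1)}{1-\s(-s-1)}\,L^2+\mathrm O(L^4),\qquad L\to0.
\ee
\end{theoremintro}
\end{framed}

\subsection{The discrete integro-differential Painlev\'e II equation}

The remaining theorem of~\cite{CR} is a discrete counterpart of an equation of Amir, Corwin, and Quastel~\cite{ACQ}.
Fix $L>0$ and let $s_0:=\inf\{s\in\Z':Q_\s(L,s)>0\}$, which may be~$-\infty$.
We shall check that $Q_\s(L,s)>0$ for all $s\geq s_0$.
For these~$s$, leaving $L$ out of the notation, we set
\be
\mathfrak a(s):=\frac{\sqrt{Q_\s(L,s+1)\,Q_\s(L,s-1)}}{Q_\s(L,s)},\qquad
\mathfrak b(s+1):=\frac{\pa}{\pa L}\log\frac{Q_\s(L,s+1)}{Q_\s(L,s)}.
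\ee

\begin{framed}
\begin{theoremintro}[Cafasso--Ruzza \cite{CR}]
\label{thm:3}
There are real sequences $\varphi(\cdot\,;s),\wh\varphi(\cdot\,;s)\in\ell^2(\Z')$, for $s\geq s_0$, related by
\be
\label{eq:hat}
\wh\varphi(l;s)=\mathfrak a(s)\,\varphi(l;s-1),\qquad s>s_0,
\ee
such that, for all $s\geq s_0$,
\begin{gather}
\label{eq:suma}
1-\mathfrak a(s)^2=\frac1L\sum_{l\in\Z'}\bigl(\s(l+1)-\s(l)\bigr)\,\wh\varphi(l+1;s)\,\varphi(l;s),
\\
\label{eq:sumb}
\mathfrak b(s+1)=\frac2L\sum_{l\in\Z'}\bigl(\s(l+1)-\s(l)\bigr)\,\varphi(l+1;s)\,\varphi(l;s),
\\
\label{eq:rec}
\mathfrak a(s+1)\,\varphi(l;s+1)+\wh\varphi(l;s)=\left(\frac{l+s+1}L+\frac{\mathfrak b(s+1)}2\right)\varphi(l;s),\qquad l\in\Z'.
\end{gather}
For each $l\in\Z'$, they satisfy $\varphi(l;s)\sim\sqrt L\,\J_{l+s+1}(2L)$ as $s\to+\infty$.
\end{theoremintro}
\end{framed}

Substituting~\eqref{eq:hat} and dividing~\eqref{eq:suma} by $\mathfrak a(s)$ gives the formulas as printed in~\cite{CR}.
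The symbol~$\wh\varphi$ serves only to give them a meaning at a finite endpoint $s=s_0$, where $\mathfrak a(s_0)=0$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} introduces the projections~$\Pi_s$, and Section~\ref{sec:thm1} completes the proof of Theorem~\ref{thm:1}.
Sections~\ref{sec:thm2} and~\ref{sec:thm3} deduce Theorems~\ref{thm:2} and~\ref{thm:3} from the same formulas.
No result of~\cite{CR} is used.

\section{Preliminaries on the Bessel basis}\label{sec:prelim}

We work in $\ell^2(\Z')$, with standard basis $(\delta_l)$, and identify a function on~$\Z'$ with the operator of multiplication by it.
Vectors are columns, so that $q^*p$ is a scalar product and $pq^*$ is an operator of trace norm $\|p\|\,\|q\|$.
We use the following textbook facts~\cite{Simon}.
The map $A\mapsto\det(1-A)$ is smooth on the trace class, it vanishes exactly when $1-A$ is not invertible, and $\det(1-AB)=\det(1-BA)$ for bounded~$B$.
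Where it does not vanish,
\be
\label{eq:rules}
\frac{\det(1-A-pq^*)}{\det(1-A)}=1-q^*(1-A)^{-1}p,\qquad
\d\log\det(1-A)=-\tr\bigl((1-A)^{-1}\d A\bigr).
\ee

Write $z=L\e^{\i\theta}$, $\pa=\pa/\pa z$, and $\pb=\pa/\pa\bar z$.
Let $S$ be the shift, $(Sp)(l)=p(l+1)$, and set
\be
U(z):=\exp\bigl(zS^{-1}-\bar zS\bigr),\qquad f_a(z):=U(z)\,\delta_{-a},\quad a\in\Z'.
\ee
The operator $U$ is unitary, commutes with~$S$, and is smooth in~$z$ in operator norm, with $\pa U=S^{-1}U$ and $\pb U=-SU$.
Hence $(f_a)_{a\in\Z'}$ is an orthonormal basis, and
\be
\label{eq:ladder}
Sf_a=f_{a+1},\qquad \pa f_a=f_{a-1},\qquad \pb f_a=-f_{a+1}.
\ee
Substituting the unitary operator $\e^{\i\theta}S^{-1}$ for $\zeta$ in the generating function $\e^{L(\zeta-\zeta^{-1})}=\sum_{k\in\Z}\J_k(2L)\zeta^k$ \cite[eq.~10.12.1]{DLMF}, we find
\be
\label{eq:waves}
f_a(l)=\e^{\i(a+l)\theta}\,\J_{a+l}(2L).
\ee
(This is the classical description of Bessel functions through motions of the plane~\cite[Chapter~IV]{Vilenkin}.)

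Let $\Pi_s(z):=U\,\mathbf 1_{l<-s}\,U^{-1}$, the orthogonal projection onto the closed span of the $f_a$ with $a>s$.
Then $\pa\Pi_s=S^{-1}\Pi_s-\Pi_sS^{-1}$.
This commutator sends $f_{s+1}$ to~$f_s$ and annihilates every other~$f_a$.
Together with its adjoint, this gives
\be
\label{eq:dPi}
\pa\Pi_s=f_sf_{s+1}^*,\qquad \pb\Pi_s=f_{s+1}f_s^*.
\ee

\begin{lemma}
\label{lemma:tau}
The map $z\mapsto\Pi_s(z)\s$ is smooth from~$\C$ to the trace class, and
\be
\tau_s(z):=\det\bigl(1-\Pi_s(z)\s\bigr)=Q_\s(|z|,s).
\ee
\end{lemma}

\begin{proof}
By the fundamental theorem of calculus,
\[
\Pi_s(z)\s=\mathbf 1_{l<-s}\,\s+\int_0^1\bigl(z\,(\pa\Pi_s)(tz)+\bar z\,(\pb\Pi_s)(tz)\bigr)\,\s\,\d t.
\]
The first term is diagonal with summable entries.
By~\eqref{eq:dPi}, the integrand is a smooth function of $(t,z)$ in trace norm.
This proves the first claim.
Next, $\tau_s=\det(1-\Pi_s\s\Pi_s)$ because $\Pi_s^2=\Pi_s$, and $f_a^*\s f_b=\e^{\i(b-a)\theta}K_\s(a,b)$ by~\eqref{eq:waves}.
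So, in the orthonormal basis $(\e^{-\i a\theta}f_a)_{a>s}$ of the range of~$\Pi_s$, the matrix of $\Pi_s\s\Pi_s$ is $\bigl(K_\s(a,b)\bigr)_{a,b>s}$.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:1}}{I}}\label{sec:thm1}

On the open set where $\tau_s\neq0$, define
\[
R:=\s(1-\Pi_s\s)^{-1},\qquad r_{ij}:=f_{s+i}^*\,R\,f_{s+j},\quad i,j\in\{0,1\}.
\]
We have $\Pi_{s-1}=\Pi_s+f_sf_s^*$, $\Pi_{s+1}=\Pi_s-f_{s+1}f_{s+1}^*$, and $\pa\Pi_s=f_sf_{s+1}^*$. Hence~\eqref{eq:rules} gives
\be
\label{eq:r}
\frac{\tau_{s-1}}{\tau_s}=1-r_{00},\qquad
\frac{\tau_{s+1}}{\tau_s}=1+r_{11},\qquad
\pa\log\tau_s=-r_{10}.
\ee
Now apply $\pb$ to the three factors of $r_{10}=f_{s+1}^*Rf_s$. By~\eqref{eq:ladder} and~\eqref{eq:dPi},
\[
\pb (f_{s+1}^*)=(\pa f_{s+1})^*=f_s^*,\qquad
\pb R=R\,(\pb\Pi_s)\,R=Rf_{s+1}f_s^*R,\qquad
\pb f_s=-f_{s+1}.
\]
Therefore
\[
\pb r_{10}=r_{00}+r_{11}r_{00}-r_{11}=1-(1-r_{00})(1+r_{11}).
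\]
In view of~\eqref{eq:r}, this says that
\be
\label{eq:Toda}
\pb\pa\log\tau_s+1=\frac{\tau_{s+1}\,\tau_{s-1}}{\tau_s^2}.
\ee
Since $\tau_s(z)=Q_\s(|z|,s)$, and $4\pb\pa$ acts on functions of $L=|z|$ as $\pa_L^2+L^{-1}\pa_L$, this is~\eqref{eq:thm1}.\qed

\begin{remark}
The proof uses only that $\s$ is bounded and that $\sum_{l<0}|\s(l)|<\infty$.
Thus~\eqref{eq:thm1} holds for every complex-valued~$\s$ with these properties, wherever $Q_\s(L,s)\neq0$.
\end{remark}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:2}}{II}}\label{sec:thm2}

Since $\Pi_s(0)=\mathbf 1_{l<-s}$, we have $\tau_s(0)=Q^0_\s(s)$ for every~$s$.
If this number is positive, then $\tau_s$, which is real by~\eqref{eq:Q}, is positive near $z=0$.
There $\log\tau_s$ is smooth and radial, and in particular even on the real axis.
Taylor's formula gives $\log\tau_s(z)=\log Q_\s^0(s)+c|z|^2+\mathrm O(|z|^4)$, and~\eqref{eq:Toda} at $z=0$ gives
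\[
c=\frac{Q^0_\s(s+1)\,Q^0_\s(s-1)}{Q^0_\s(s)^2}-1=\frac{1-\s(-s)}{1-\s(-s-1)}-1.
\]
This is~\eqref{eq:thm2}.\qed

\section{Proof of Theorem~\texorpdfstring{\ref{thm:3}}{III}}\label{sec:thm3}

Since $0\leq\Pi_s\s\Pi_s\leq1$, we have $\tau_s\geq0$, with equality exactly when $p^*\s p=1$ for some unit vector~$p$ in the range of~$\Pi_s$.
These ranges decrease with~$s$, so $\tau_s>0$ implies $\tau_{s+1}>0$.
Moreover, $\Pi_s\s=\Pi_s(\Pi_{1/2}\s)$ for $s>0$, where $\Pi_{1/2}\s$ is trace-class and $\Pi_s\to0$ strongly.
Hence
\be
\label{eq:limit}
\Pi_s\s\to0\ \text{ in trace norm},\qquad \tau_s\to1,\qquad\text{as }s\to+\infty.
\ee
In particular $s_0<+\infty$, and $Q_\s(L,s)>0$ for all $s\geq s_0$.

\subsection{Wave functions and recursion}

For $s\geq s_0$ and $z$ near~$L$, set
\[
u_s:=(1-\Pi_s\s)^{-1}f_s,\qquad v_s:=(1-\Pi_s\s)^{-1}f_{s+1},\qquad h_s:=\tau_{s-1}/\tau_s.
\]
Thus $r_{i0}=f_{s+i}^*\s u_s$ and $r_{i1}=f_{s+i}^*\s v_s$, while~\eqref{eq:r} gives $1-r_{00}=h_s$ and $1+r_{11}=h_{s+1}^{-1}$.
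From $(1-\Pi_{s+1}\s)v_s=(1+r_{11})f_{s+1}$ we get
\be
\label{eq:uv}
u_{s+1}=h_{s+1}v_s.
\ee
At $z=L$ all these vectors are real, $\mathfrak a(s)^2=h_s/h_{s+1}$, and $\mathfrak b(s+1)=-\pa_L\log h_{s+1}$.
We define
\be
\label{eq:defphi}
\varphi(\cdot\,;s):=\sqrt{L\,h_{s+1}}\;v_s\big|_{z=L},\qquad
\wh\varphi(\cdot\,;s):=\sqrt{L/h_{s+1}}\;u_s\big|_{z=L}.
\ee
Then~\eqref{eq:hat} follows from~\eqref{eq:uv}.

Differentiating $v_s$ and $u_s$ by means of~\eqref{eq:ladder} and~\eqref{eq:dPi}, we obtain
\[
\pa v_s=(1+r_{11})\,u_s=h_{s+1}^{-1}u_s,\qquad \pb u_s=(r_{00}-1)\,v_s=-h_sv_s.
\]
At $z=L$, both $\pa$ and~$\pb$ act on radial functions as $\tfrac12\pa_L$.
So the second relation, taken at $s+1$ and combined with~\eqref{eq:uv}, gives $\pb v_s=-v_{s+1}+\tfrac12\mathfrak b(s+1)v_s$ at $z=L$.

By~\eqref{eq:waves}, $\Pi_s(L\e^{\i\theta})$ is the conjugate of $\Pi_s(L)$ by the multiplication operator $\e^{\i l\theta}$, which commutes with~$\s$.
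Hence $v_s(l)$, like $f_{s+1}(l)$, depends on~$\theta$ only through the factor $\e^{\i(l+s+1)\theta}$.
Since $-\i\pa_\theta=z\pa-\bar z\pb$, we conclude that, at $z=L$,
\[
\frac{l+s+1}L\,v_s(l)=(\pa-\pb)\,v_s(l)=h_{s+1}^{-1}u_s(l)+v_{s+1}(l)-\frac{\mathfrak b(s+1)}2\,v_s(l).
\]
Multiplying by $\sqrt{L\,h_{s+1}}$ gives~\eqref{eq:rec}.

\subsection{Summation formulas and asymptotics}

From now on $z=L$.
Put $w:=1-\s$ and $c_s:=\tfrac12\pa_L\log Q_\s(L,s)$.
By~\eqref{eq:rules} and~\eqref{eq:dPi}, $r_{10}=r_{01}=-c_s$.
By definition, $u_s=f_s+\Pi_s\s u_s$, and so $wu_s=f_s-(1-\Pi_s)\s u_s$.
The same holds for~$v_s$, with $f_{s+1}$ in place of~$f_s$.
These four vectors therefore have one-sided expansions in the basis $(f_a)$:
\begin{align*}
u_s&=f_s-c_sf_{s+1}+(\text{higher indices}),& wu_s&=h_sf_s+(\text{lower indices}),
\\
v_s&=h_{s+1}^{-1}f_{s+1}+(\text{higher indices}),& wv_s&=f_{s+1}+c_sf_s+(\text{lower indices}).
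\end{align*}
For real $p,q\in\ell^2(\Z')$, let
\[
B(p,q):=\sum_{l\in\Z'}\bigl(\s(l+1)-\s(l)\bigr)\,p(l+1)\,q(l)=(wq)^*Sp-q^*S(wp).
\]
Since $Sf_a=f_{a+1}$, orthonormality gives
\[
B(u_s,v_s)=1-\frac{h_s}{h_{s+1}}=1-\mathfrak a(s)^2,\qquad
B(v_s,u_{s+1})=0-(c_s-c_{s+1})=\frac{\mathfrak b(s+1)}2.
\]
By~\eqref{eq:uv} and~\eqref{eq:defphi}, these are~\eqref{eq:suma} and~\eqref{eq:sumb}.

Finally, fix $l$ and let $s\to+\infty$.
The vector $v_s-f_{s+1}$ lies in the range of~$\Pi_s$, and its norm tends to zero by~\eqref{eq:limit}.
By the Cauchy--Schwarz inequality,
\[
\bigl|v_s(l)-\J_{l+s+1}(2L)\bigr|\leq\|v_s-f_{s+1}\|\,\biggl(\sum_{k\geq l+s+1}\J_k(2L)^2\biggr)^{1/2}=o\bigl(\J_{l+s+1}(2L)\bigr).
\]
The last step uses $\J_k(2L)\sim L^k/k!$ as $k\to+\infty$, which is immediate from the power series of~$\J_k$.
As $h_{s+1}\to1$ by~\eqref{eq:limit}, we obtain $\varphi(l;s)\sim\sqrt L\,\J_{l+s+1}(2L)$.\qed

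\begin{remark}
For $s\geq s_0$, our $\varphi$ is the function constructed in~\cite{CR}.
Indeed, fix~$l$ and let $\varphi_1,\varphi_2$ solve the recursion given by~\eqref{eq:hat} and~\eqref{eq:rec}, with the stated asymptotics.
Their Wronskian $\mathfrak a(s+1)\bigl(\varphi_1(s+1)\varphi_2(s)-\varphi_1(s)\varphi_2(s+1)\bigr)$ is independent of~$s$ and tends to zero.
The two solutions are therefore proportional, and the asymptotics force them to be equal.
\end{remark}

\end{document}
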